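\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\mathbb S}
\DeclareMathOperator{\sech}{sech}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{defi}[lem]{Definition}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}

\begin{document}

\title[Fractional Delaunay solutions are determined by their period]
{Delaunay-type solutions of the fractional Yamabe problem are determined by their period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the variational problem that produces Delaunay-type solutions of
$$(-\Delta)^\gamma w=c_{n,\gamma}w^{\frac{n+2\gamma}{n-2\gamma}},\quad w>0\ \text{ in }\R^n\setminus\{0\}.$$
For every $\gamma\in(0,1)$ and every dimension $n>2\gamma$, we show that the minimizer is constant up to the bifurcation period, and that it is unique and nondegenerate modulo the symmetries for all larger periods. Combined with the recent classification of singular solutions, this implies that the period is a strictly decreasing function of the neck size.
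\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Let $\gamma\in(0,1)$ and let $n>2\gamma$ be an integer. Put
$$a=\tfrac{n-2\gamma}2,\qquad b=\tfrac{n+2\gamma}2,\qquad \beta=\tfrac ba,\qquad
c_{n,\gamma}=2^{2\gamma}\tfrac{\Gamma(b/2)^2}{\Gamma(a/2)^2}.$$
Conformal metrics of constant positive fractional curvature on the punctured space correspond to positive solutions of
\begin{equation}\label{eqw}
(-\Delta)^\gamma w=c_{n,\gamma}w^\beta\quad\text{in }\R^n\setminus\{0\}.
\end{equation}
A solution is of Delaunay type if $w(x)=|x|^{-a}v(\log|x|)$ with $v$ periodic and nonconstant. The minimum of $v$ is called its neck size. The equation for $v$ is
\begin{equation}\label{eqv}
\mathscr L_\gamma v:=\kappa_{n,\gamma}\,\mathrm{P.V.}\!\int_\R(v(t)-v(\tau))K(t-\tau)\,d\tau+c_{n,\gamma}v=c_{n,\gamma}v^\beta,
\end{equation}
where $\kappa_{n,\gamma}$ is the constant in the singular integral defining $(-\Delta)^\gamma$ and
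$K(t)=\int_{\s^{n-1}}(2\cosh t-2\omega_1)^{-b}\,d\omega$. The symbol of $\mathscr L_\gamma$ is $c_{n,\gamma}\Theta$, with
\begin{equation}\label{symbol}
\Theta(\xi)=\frac{\Gamma(\frac a2)^2\,|\Gamma(\frac{b+i\xi}2)|^2}{\Gamma(\frac b2)^2\,|\Gamma(\frac{a+i\xi}2)|^2}
=\prod_{j\ge0}\frac{1+\xi^2/(a+2j)^2}{1+\xi^2/(b+2j)^2};
\end{equation}
see \cite{DG}. Equivalently, the Riesz potential of order $2\gamma$ of $c_{n,\gamma}|x|^{-b+i\xi}$ is $|x|^{-a+i\xi}/\Theta(\xi)$, a classical formula that also holds for $n=1$. Since $\Theta$ increases from $1$ to $\infty$ on $[0,\infty)$, we may define $\xi_0>0$ and $L_0$ by
\begin{equation}\label{L0}
\Theta(\xi_0)=\beta,\qquad L_0=2\pi/\xi_0 .
\end{equation}
Thus $L_0$ is the period of the linearization of \eqref{eqv} at $v\equiv1$. DelaTorre and Gonz\'alez \cite{DG} conjectured that it is the minimal period for the nonlinear problem as well.

DelaTorre, del Pino, Gonz\'alez and Wei \cite{DPGW} obtained Delaunay-type solutions from the problem
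$$c(L)=\inf_{v\in H^\gamma(\R/L\Z)\setminus\{0\}}\mathscr F_L(v),\qquad
\mathscr F_L(v)=\frac{Q_L(v)}{\big(\int_0^L|v|^{\beta+1}dt\big)^{2/(\beta+1)}},$$
where, with $K_L=\sum_{j\in\Z}K(\cdot+jL)$,
$$Q_L(v)=\frac{\kappa_{n,\gamma}}2\int_0^L\!\!\int_0^L(v(t)-v(\tau))^2K_L(t-\tau)\,dt\,d\tau+c_{n,\gamma}\int_0^Lv^2\,dt .$$
(The factor $\frac12$, omitted in \cite{DPGW}, makes \eqref{eqv} the Euler--Lagrange equation.) Their main theorem states, for $n\ge2+2\gamma$, that there is a threshold up to which only constants minimize, and beyond which a nonconstant minimizer exists. It does not say how many minimizers there are. The threshold is identified with \eqref{L0} at the end of \cite{DPGW}, but that argument takes the zero mode of the linearized operator to be positive, whereas it is a cosine. We therefore prove this point too.

We obtain a complete description of the minimizers.

\begin{thm}\label{th1}
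Let $\gamma\in(0,1)$ and $n>2\gamma$, and let $L_0$ be given by \eqref{L0}.
\begin{enumerate}
\item[(i)] For $L\le L_0$ the minimizers of $\mathscr F_L$ are the nonzero constants.
\item[(ii)] For $L>L_0$ the minimizers are the nonzero multiples of the translates of a single function $v_L$. This function is a smooth, positive, even solution of \eqref{eqv}, and $v_L'<0$ on $(0,L/2)$.
\item[(iii)] For $L>L_0$, every $L$-periodic solution of $\mathscr L_\gamma\phi=\beta c_{n,\gamma}v_L^{\beta-1}\phi$ is a multiple of $v_L'$.
\item[(iv)] The map $L\mapsto v_L(L\,\cdot)\in\mathcal C^2(\R/\Z)$ is real analytic on $(L_0,\infty)$. Moreover $v_L\to1$ uniformly as $L\downarrow L_0$, and $\min v_L\to0$ as $L\to\infty$.
\end{enumerate}
\end{thm}

Much has been learned about \eqref{eqw} since \cite{DPGW}. Jin and Xiong \cite{JX} constructed solutions of large period for all orders below $n/2$. The singular solutions, which are radial by \cite{CJSX}, were classified for $\gamma$ near $1$ in \cite{ADORW}. Jin, Liao and Xiong \cite{JLX} classified them for $n\ge2$ and all $\gamma\in(0,1)$, and determined the radial Jacobi fields of polynomial growth. Integer orders were treated by K\"onig \cite{Konig}. The remaining cases, among them $n=1$, are due to Andrade, DelaTorre, K\"onig, Ratzkin, Wei and Yang \cite{ADKRWY}. We quote the following from \cite[Theorem 1 and Theorem B]{ADKRWY}.

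\begin{thmA}
Let $w$ be a positive smooth solution of \eqref{eqw} with $(1+|x|)^{-n-2\gamma}w\in L^1(\R^n)$ and a nonremovable singularity at the origin. Then $w=|x|^{-a}v(\log|x|)$, where either $v\equiv1$, or $v$ is periodic with $\min v\in(0,1)$. In the second case $\min v$ determines $v$ up to translation.
\end{thmA}

It is also shown in \cite{ADKRWY} that the period tends to $L_0$ and to $\infty$ at the two ends of the family. These results leave open whether different solutions can share a period, and whether a period can be at most $L_0$. (For a Hartree equation the analogue of the second question was settled in \cite{FY}.) Together with Theorem A, Theorem \ref{th1} answers both.

\begin{thm}\label{th2}
Let $\gamma\in(0,1)$ and $n>2\gamma$. Every nonconstant positive periodic solution of \eqref{eqv} is a translate of some $v_L$. The least period is a strictly decreasing homeomorphism from the interval $(0,1)$ of neck sizes onto $(L_0,\infty)$. Hence, for every $L>0$, equation \eqref{eqv} has exactly $\lceil L/L_0\rceil$ positive $L$-periodic solutions up to translation, namely $1$ and the functions $v_{L/j}$ with $1\le j<L/L_0$.
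\end{thm}

This proves the conjecture of \cite{DG} for $\gamma\in(0,1)$. It also gives the fractional version of Schoen's count \cite{Schoen} of the Yamabe solutions on $\s^1(L)\times\s^{n-1}$. Theorem A is used only to deduce Theorem \ref{th2}; Theorem \ref{th1} does not depend on it.

The overall plan is that of Frank and Lenzmann \cite{FL}. Nondegeneracy is proved by pairing a second eigenfunction with a function in the range of the linearized operator, and uniqueness then follows by continuation. On a circle the scaling identity used in \cite{FL} is not available. We show instead that a suitable combination of the images of $1$, $v$ and $v''$ equals $v^\beta$ times a monotone function. This rests on the main new ingredient, a pointwise second order differential inequality for solutions of the nonlocal equation (Proposition \ref{barrier}).

Section 2 explains the idea for $\gamma=1$ and introduces the kernels that we need. Section 3 contains the a priori estimates, and Section 4 the proofs of the two theorems.

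\section{Set up of the problem}

We write $q=\beta-1$ and $m=q/\beta\in(0,1)$, and for $r>0$ we set
$$\Lambda(r)=\frac{r^m-1}m,\qquad W(r)=\int_1^r\frac{\Lambda(\rho)}{\rho^2}\,d\rho=\frac{1-\beta r^m+qr}{mr}.$$
To a positive function $v$ we associate
$$f=v^\beta,\qquad V=\beta v^{\beta-1},\qquad k=v'/v,\qquad B=a^2-k^2,$$
as well as
\begin{equation}\label{psi}
\begin{gathered}
\psi=a^2v-v''=v(B-k'),\qquad D=b^2f^2-f'^2=\beta^2f^2B,\\
\Psi=b^2f-f''=\beta f(\beta B-k')=V\psi+\beta qfB .
\end{gathered}
\end{equation}
If $v$ solves \eqref{eqv}, then the linearized operator $\mathcal A=c_{n,\gamma}^{-1}\mathscr L_\gamma-V$ satisfies
\begin{equation}\label{range}
\mathcal Av=-qf,\qquad \mathcal A(1-v)=mfW(f),\qquad \mathcal Av''=\beta qfk^2 .
\end{equation}
The last identity comes from differentiating the equation twice.

\subsection{Classical case $\gamma=1$}
Here the equation is $v''=a^2(v-f)$, and the monotonicity of the period is known; see \cite{BDL}. The following argument serves as our model. We have
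$$k'=a^2(1-f^m)-k^2\le a^2(1-f^m)/f=-a^2m\,\Lambda(f)/f .$$
Hence $\mathcal E=k^2+2a^2m\beta^{-1}W(f)$ increases while $v$ decreases. By \eqref{range}, a periodic solution $\phi=vh$ of $\mathcal A\phi=0$ satisfies $\int h\,v^{\beta+1}=\int h\,\mathcal E\,v^{\beta+1}=0$. This is impossible if $\phi$ is the second even eigenfunction, for then $h$ is monotone on a half period.

For $\gamma<1$ there is no local formula for $k'$. Our task is to prove an upper bound of the same form.

\subsection{Formulation of the problem}
For $\nu=0,1,2$ and $\tau>0$ let
$$g_\nu(\tau)=\tfrac{2\Gamma(b/2)}{\Gamma(a/2)\Gamma(\gamma)}e^{-(a+\nu)\tau}(1-e^{-2\tau})^{\gamma-1},\qquad
G_\nu(t)=\int_0^\infty g_\nu(\tau)g_\nu(\tau+|t|)\,d\tau .$$
The beta integral gives
$$\widehat G_\nu(\xi)=\frac{\Gamma(\frac b2)^2}{\Gamma(\frac a2)^2}\,
\frac{\Gamma(\frac{a+\nu+i\xi}2)\Gamma(\frac{a+\nu-i\xi}2)}{\Gamma(\frac{b+\nu+i\xi}2)\Gamma(\frac{b+\nu-i\xi}2)} .$$
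In particular $\widehat G_0=1/\Theta$, and for periodic $v$ equation \eqref{eqv} is equivalent to
\begin{equation}\label{conv}
v=G_0*f .
\end{equation}
From the definition,
\begin{equation}\label{order}
0<G_{\nu+1}(t)\le e^{-|t|}G_\nu(t).
\end{equation}
The recurrence for $\Gamma$ gives, in the sense of distributions,
\begin{align}
(a-\partial_t)G_0&=(b-\partial_t)(e^tG_1),\label{i1}\\
(a+2-\partial_t)(e^tG_1)&=(b+2-\partial_t)(e^{2t}G_2),\label{i2}\\
(a^2-\partial_t^2)G_0&=(b^2-\partial_t^2)G_2.\label{i3}
\end{align}
The Fourier transform of $\sech^a$ is $2^{a-1}|\Gamma(\frac{a+i\xi}2)|^2/\Gamma(a)$. It follows that \eqref{conv} is also solved by the bubble
\begin{equation}\label{bubble}
v_\infty=M_*\sech^at,\qquad M_*^{\beta-1}=\frac{\Gamma(\frac a2)\Gamma(\frac{b+1}2)}{\Gamma(\frac b2)\Gamma(\frac{a+1}2)} .
\end{equation}

Let $R_c=(c^2-\partial_t^2)^{-1}$ denote convolution with $e^{-c|t|}/(2c)$. Since $\gamma<1$, the binomial series of $(1-e^{-2(\tau+|t|)})^{\gamma-1}$ has positive coefficients. So convolution with $G_\nu$ is a sum of positive multiples of the operators $R_{a+\nu+2j}$, $j\ge0$. As $\widehat G_2(0)=\beta^{-2}$, we can write
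\begin{equation}\label{G2}
\beta^2G_2*{}=\sum_{j\ge0}\pi_jc_j^2R_{c_j},\qquad c_j=a+2+2j>b,\quad\pi_j>0,\quad\sum_j\pi_j=1 .
\end{equation}
Define, for $\Omega\ge0$,
$$J(\Omega)=\sum_j\pi_j\frac{c_j^2-b^2}{c_j^2-b^2+\Omega}\in(0,1],$$
and introduce the constants
$$\sigma=\frac{\xi_0^2}{ab},\qquad s=\frac\sigma\beta,\qquad\Omega_0=b^2+\xi_0^2=b^2(1+s),\qquad\delta=1-J(\Omega_0).$$
The function $1-J$ is concave and increasing, and it vanishes at $0$. Therefore
\begin{equation}\label{Jconc}
\delta\min\{1,\rho\}\le1-J(\rho\,\Omega_0)\le\delta\max\{1,\rho\}\qquad(\rho\ge0).
\end{equation}

\begin{lem}\label{sigma}
We have $m<\sigma<1$, $q+\delta=m/s$ and $\delta=(1-\sigma)m/s$. Moreover $\sigma>0.6$ if $n\le4$, and $\sigma>0.9$ if $n=1$.
\end{lem}

\begin{proof}
By \eqref{G2} and \eqref{i3},
$$b^2+\xi^2J(b^2+\xi^2)=\beta^2(b^2+\xi^2)\widehat G_2(\xi)=\beta^2(a^2+\xi^2)/\Theta(\xi).$$
At $\xi_0$ this gives $\delta=q(1-\sigma)/\sigma$. Since $0<\delta<1$, the first assertions follow.

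Let $n\le4$ and $N_j=\frac n2+2j$, so that $N_j\ge n$ for $j\ge1$. At $\xi_0$ the first factor of the product \eqref{symbol} equals $\beta\frac{1+\beta\sigma}{\beta+\sigma}$. Using $2\frac{z-1}{z+1}\le\log z\le z-1$ for $z\ge1$, we get
$$\frac{4\gamma}n\,\frac{1-\sigma}{1+\sigma}\le\log\frac{\beta+\sigma}{1+\beta\sigma}
\le\sigma\Big(\frac{n^2}4-\gamma^2\Big)\sum_{j\ge1}\frac{4\gamma N_j}{(N_j^2-\gamma^2)^2}\le\sigma\gamma n^2\sum_{j\ge1}N_j^{-3}.$$
Thus $\frac{1-\sigma}{\sigma(1+\sigma)}\le2\sum_{j\ge1}(1+4j/n)^{-3}$. Since $\sum_{j\geq1} j^{-3}<1.203$, the right hand side is less than $0.41$, and less than $0.04$ if $n=1$. The left hand side decreases in $\sigma$. It exceeds $0.41$ at $\sigma=0.6$, and $0.05$ at $\sigma=0.9$.
\end{proof}

\subsection{Periodic solutions}
Put $\ell=L/2$. On even and on odd $L$-periodic functions, $R_c$ acts on $[0,\ell]$ through the kernels
\begin{equation}\label{ND}
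\frac{\cosh(ct_-)\cosh(c(\ell-t_+))}{c\sinh c\ell}\quad\text{and}\quad\frac{\sinh(ct_-)\sinh(c(\ell-t_+))}{c\sinh c\ell}
\end{equation}
respectively, where $t_-=\min\{t,\tau\}$ and $t_+=\max\{t,\tau\}$. Hence, if $u\not\equiv0$ is continuous, odd, $L$-periodic and nonnegative on $[0,\ell]$, then
\begin{equation}\label{hopf}
G_0*u\ge\epsilon\,t(\ell-t)\quad\text{on }[0,\ell]\text{ for some }\epsilon>0 .
\end{equation}

\begin{defi}
A \emph{profile} of period $L$ is a smooth, positive, even, nonconstant $L$-periodic solution of \eqref{conv} that is nonincreasing on $[0,\ell]$.
\end{defi}

\begin{lem}\label{shape}
A profile satisfies $v'<0$ on $(0,\ell)$, $v''(0)<0<v''(\ell)$ and $v(\ell)<1<v(0)$. Moreover
\begin{equation}\label{freq}
\min V\le\Theta(2\pi/L)\le\max V .
\end{equation}
\end{lem}

\begin{proof}
The signs of the derivatives follow from \eqref{hopf} and $v'=G_0*(Vv')$; compare \cite[Lemma 2.1]{ADKRWY}. Testing this equation with $\sin(2\pi t/L)$ gives \eqref{freq}. Finally, $\int G_0=1$ yields $v(0)<v(0)^\beta$ and $v(\ell)>v(\ell)^\beta$.
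\end{proof}

We denote by $B_1$ the value of $B$ at the points where $v=1$.

\section{Technical results}

\subsection{Maximum principles}
Set $\chi_\pm=av\pm v'$.

\begin{lem}\label{max}
For a profile, the functions $\chi_\pm$, $B$, $\psi$, $\Psi$ and $(a+2)\chi_--\chi_-'$ are positive. Furthermore
\begin{equation}\label{jac}
\chi_\pm=(e^{\mp t}G_1)*(V\chi_\pm),\qquad\psi=G_2*\Psi .
\end{equation}
\end{lem}

\begin{proof}
The identities follow from \eqref{conv}, \eqref{i1}, its reflection, and \eqref{i3}.

We first show that $w=|x|^{-a}v(\log|x|)$ is nonincreasing in $|x|$. This is known; we recall the moving spheres argument of \cite{Li}, which covers $n=1$ too. By \eqref{conv}, $w=C|\cdot|^{-2a}*w^\beta$. Fix $x_0\ne0$ and $0<\rho<|x_0|$, and let $w_\rho$ be the Kelvin transform of $w$ in the ball $\mathcal B_\rho=\{|x-x_0|<\rho\}$. In this ball,
$$(w-w_\rho)(x)=\int_{\mathcal B_\rho}\mathcal K_\rho(x,z)(w^\beta-w_\rho^\beta)(z)\,dz,\qquad0<\mathcal K_\rho\le C|x-z|^{-2a}.$$
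With $A_\rho=\{w>w_\rho\}\cap\mathcal B_\rho$, it follows that
$$\sup_{\mathcal B_\rho}(w-w_\rho)_+\le C|A_\rho|^{2\gamma/n}\,\sup_{\mathcal B_\rho}w^{\beta-1}\,\sup_{\mathcal B_\rho}(w-w_\rho)_+ .$$
So $A_\rho$ is empty as soon as its measure is small, and in particular for small $\rho$. The set of $\rho\in(0,|x_0|)$ with $A_\rho=\emptyset$ is relatively closed. It is also open. Indeed, if $A_\rho=\emptyset$, then $w<w_\rho$ in $\mathcal B_\rho$, because $w_\rho$ is unbounded there and $w$ is not; hence $|A_{\rho'}|\to0$ as $\rho'\to\rho$. Thus $A_\rho=\emptyset$ for all $\rho<|x_0|$. Letting the balls tend to half-spaces gives the monotonicity of $w$, that is, $\chi_-\ge0$. By \eqref{jac} and evenness, $\chi_\pm>0$, and so $B>0$.

Next, \eqref{jac}, \eqref{psi} and \eqref{i2} give, with $\tilde\psi=(a+2)\chi_--\chi_-'$,
$$\psi=G_2*(V\psi+\beta qfB),\qquad\tilde\psi=(e^{2t}G_2)*\big(V\tilde\psi+q(a-k)V\chi_-\big).$$
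By \eqref{order}, both functions satisfy an inequality $u>G*(Vu)$ with $0\le G\le e^tG_1$. Suppose that $\min u/\chi_-=-\mu\le0$. Then $u>-\mu\,G*(V\chi_-)\ge-\mu\chi_-$ everywhere, a contradiction. Hence $\psi,\tilde\psi>0$, and $\Psi>0$ by \eqref{psi}.
\end{proof}

We shall use twice the following elementary criterion for stochastic monotonicity (see \cite{KK} for this notion).

\begin{lem}\label{markov}
Let $I$ be an interval and let $P\ge0$ on $I\times I$ satisfy $\int_IP(t,\tau)\,d\tau=1$ for all $t$. Suppose that $t\mapsto P(t,\tau)$ is nondecreasing for $t<\tau$ and nonincreasing for $t>\tau$. Then the operator with kernel $P$ preserves the class of nonnegative nondecreasing functions.
\end{lem}

\begin{proof}
By the layer cake formula it suffices to treat the indicator function of $\{\tau>t_0\}$. Its image is $\int_{\tau>t_0}P(t,\tau)\,d\tau=1-\int_{\tau<t_0}P(t,\tau)\,d\tau$. The first expression is nondecreasing for $t\le t_0$, and the second for $t\ge t_0$.
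\end{proof}

\subsection{Comparison with the bubble}
For orders $\gamma\ge1$ the bound $v\le M_*$ below is proved in \cite[Lemma 2.2]{ADKRWY}, from the monotonicity of the same quotient $H$. That proof uses the log-concavity of $G_1$, which fails for $\gamma<1$. We use Lemma \ref{markov} in its place.

\begin{lem}\label{bub}
A profile satisfies $v\le M_*$. If $\beta\le2$, then also $B\le27^{1/n}B_1$.
\end{lem}

\begin{proof}
Let $\phi_\pm=e^{\pm t}\chi_\pm$ and $P_\pm u=G_1*(V\phi_\pm u)/\phi_\pm$. By \eqref{jac}, $P_\pm1=1$. Since $\chi_-'+a\chi_-=\psi$, Lemma \ref{max} gives $|\phi_-'|\le(a+1)\phi_-$. On the other hand, $G_1$ is a positive combination of functions $e^{-c|t|}$ with $c\ge a+1$. So Lemma \ref{markov} applies to $P_-$.

Put $H=\phi_+/\phi_-$. Then $P_-^j(e^{2t})=H\,P_+^j(\chi_-/\chi_+)$. On $L$-periodic functions, $P_+$ is a Markov operator whose kernel has a positive lower bound, so it contracts the oscillation by a fixed factor. Hence $P_+^j(\chi_-/\chi_+)$ tends to a positive constant, and $H$ is nondecreasing.

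Since $H'/H=2+2ak'/B$, we obtain $k'\ge-B/a$. Equivalently, $\rho=v^{-1/a}$ satisfies $\rho''\le\rho$. With $M=v(0)$ this gives $\rho\le\rho(0)\cosh t$, that is, $v\ge M\sech^at$. Then \eqref{conv} at $t=0$ and \eqref{bubble} give $M\ge M^\beta M_*^{1-\beta}$, so $M\le M_*$. Also $\rho^2B/a^2=\rho^2-\rho'^2$ is nondecreasing on $[0,\ell]$. Therefore
$$B\le a^2\le M_*^{2/a}B_1 .$$

By \eqref{bubble}, $\log M_*^{2/a}$ is the mean over $[\frac n4-\frac\gamma2,\frac n4+\frac\gamma2]$ of
$$p(z)=\frac d{dz}\log\frac{\Gamma(z+\frac12)}{\Gamma(z)}=\int_0^\infty\frac{e^{-z\tau}\,d\tau}{1+e^{-\tau/2}}=\frac1z\int_0^\infty\frac{e^{-\tau}\,d\tau}{1+e^{-\tau/(2z)}} .$$
The function $p$ is convex, and $zp(z)$ is decreasing. The condition $\beta\le2$ means $\gamma\le n/6$, and then
\[\log M_*^{2/a}\le\frac6n\int_{n/6}^{n/3}p\le\frac6n\int_{1/6}^{1/3}p=\frac6n\log\frac{\Gamma(\frac56)\Gamma(\frac16)}{\Gamma(\frac13)\Gamma(\frac23)}=\frac{\log27}n .\qedhere\]
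\end{proof}

\subsection{A differential inequality}
For $0<r\le1$ we use the abbreviations
$$\eta=s(1/r-1),\qquad y=1+\eta,\qquad X=ry=s+(1-s)r .$$
Define
$$Z(r)=\begin{cases}X^{2/(1-s)},&0\le r\le1,\\ r^2(1+2sW(r)),&r\ge1.\end{cases}$$
At $r=1$ both expressions give $Z=1$, $Z'=2$ and $Z''=2(1+s)$. For $r<1$ we have $Z'=2X^{(1+s)/(1-s)}$. For $r>1$ we have $Z'''=2s(1+m)r^{m-2}$. Thus $Z$ is positive and $\mathcal C^2$, and $Z'$ is positive, increasing and convex. Put
$$\zeta=\frac Z{r^2},\qquad\Xi=\frac{rZ'}{2Z},\qquad\omega=\frac{r^2Z''}{2(1+s)Z}.$$
For $r\ge1$ let $g=s\Lambda/(r\zeta)$, and note that $\zeta\ge1$ and $Z''/2=\zeta+2s\Lambda/r+sr^{m-1}$. We find
\begin{equation}\label{Xi}
\Xi=y^{-1},\ \ \omega=y^{-2}\quad(r\le1),\qquad\quad\Xi=1+g,\ \ \omega\le1+2g\quad(r\ge1).
\end{equation}

\begin{prop}\label{barrier}
Every profile satisfies
\begin{equation}\label{bar}
\Psi\ge\frac{Z'(f)}{2Z(f)}\,D,\qquad\text{or equivalently}\qquad k'\le\beta B\,(1-\Xi(f)).
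\end{equation}
\end{prop}

The proof is by sliding. It needs an algebraic inequality and an estimate at a point of contact.

\begin{lem}\label{alg}
Let $r>0$, $0<\theta\le1$ and $J=J(\theta\,\omega(r)\,\Omega_0)$. Then
\begin{equation}\label{star}
1-J+J\theta\,\Xi(r)\ge\theta r^{-m}(\beta\,\Xi(r)-q).
\end{equation}
\end{lem}

\begin{proof}
Let first $r\ge1$. The left hand side is at least $\theta(1+Jg)$, and the right hand side is $\theta r^{-m}(1+\beta g)$. So it suffices to show that $(\beta-J)g\le r^m-1$. By \eqref{Jconc}, \eqref{Xi} and Lemma \ref{sigma},
$$\beta-J\le q+\delta(1+2g)=\frac ms\big(1+2(1-\sigma)g\big)\le\frac ms\,r,$$
because $2(1-\sigma)g\le2\sigma(1-\sigma)\Lambda\le r-1$. Multiplying by $g\le s\Lambda/r$ gives the claim.

Now let $r<1$. By \eqref{Jconc}, the left hand side of \eqref{star} is
$$\frac\theta y+(1-J)\Big(1-\frac\theta y\Big)\ge\frac\theta y+\frac{\delta\theta}{y^2}\Big(1-\frac1y\Big)=\frac\theta y\Big(1+\frac{\delta\eta}{y^2}\Big).$$
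So it suffices to show that
\begin{equation}\label{star2}
(1-q\eta)\,r^{-m}\le1+\delta\eta/y^2 .
\end{equation}
We may assume that $q\eta<1$. Note that $m/r=m+(q+\delta)\eta$.

If $q\ge2$, Bernoulli's inequality gives $r^{-m}\le1+(q+\delta)\eta$. The left hand side of \eqref{star2} is then at most $1+\delta\eta(1-q\eta)$, and $1-q\eta\le y^{-2}$.

If $q<2$, the weighted arithmetic-geometric mean inequality gives
$$(1-q\eta)r^{-m}\le\frac m{ry^2}+\frac1\beta(1-q\eta)^\beta y^{2q}
=\frac{\delta\eta}{y^2}+\frac1\beta\Big(q\,\frac{y+q\eta}{y^2}+(1-q\eta)^\beta y^{2q}\Big).$$
We must check that the last bracket is at most $\beta$. Put $z=\frac{q\eta}y(1-qy)\le1$. From $2\log y\le y-1/y$ and $1-q\eta\le e^{-q\eta}$ we get $(1-q\eta)^\beta y^{2q}\le e^z$. On the other hand,
$$\beta-q\,\frac{y+q\eta}{y^2}=1+z+\Big(\frac{q\eta}y\Big)^2(1+y).$$
If $z\ge0$, then $e^z-1-z\le z^2\le(q\eta/y)^2$. If $z<0$, then $0<qy-1<q<2$, and $e^z-1-z\le z^2/2\le2(q\eta/y)^2$. This proves \eqref{star2}.
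\end{proof}

\begin{lem}\label{contact}
Let $v$ be any smooth, positive, even, $L$-periodic function that is strictly decreasing on $[0,\ell]$ and has $B>0$. Suppose that \eqref{bar} holds on $\R$, with equality at $t_0$. Then $(G_2*\Psi)(t_0)\ge\psi(t_0)$.
\end{lem}

\begin{proof}
Write $r=f(t_0)$ and $\Psi_0=\Psi(t_0)$. Let $E=D/Z(f)$, $E_0=E(t_0)$ and $Y=\Psi-\frac12EZ'(f)\ge0$. Since $D'=2f'\Psi$, we have
\begin{equation}\label{Eprime}
E'/E=2f'Y/D .
\end{equation}
Hence $E$ is a nondecreasing function of $f$.

\emph{Step 1.} Put $\bar\Psi=\frac12E_0Z'(f)$. We claim that $R_c(\Psi-\bar\Psi)(t_0)\ge0$ for every $c>b$.

Where $f\ge r$ we have $E\ge E_0$, so $\Psi\ge\bar\Psi$. Let $I$ be a component of $\{t>t_0:f<r\}$; it is a bounded interval. The function $U=(bf+f')(E_0/E-1)$ is nonnegative on $I$ and vanishes at its endpoints. Using \eqref{Eprime} and $(bf+f')'=b(bf+f')-\Psi$, we compute
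$$\Psi-\bar\Psi=\Big(1-\frac{E_0}E\Big)\Psi+\frac{E_0}EY=U'-bU+\frac{E_0}E\,\frac{bf+f'}{bf-f'}\,Y\ge U'-bU .$$
Therefore $\int_Ie^{-ct}(\Psi-\bar\Psi)\,dt\ge(c-b)\int_Ie^{-ct}U\,dt\ge0$. Summing over the components, we see that the half line $t>t_0$ gives a nonnegative contribution. The other half line is handled by reflection.

\emph{Step 2.} Since $Z'$ is convex, $\bar\Psi\ge\Psi_0+\Omega(f-r)$, where $\Omega=\frac12E_0Z''(r)>0$. Thus, at $t_0$,
$$R_c\Psi\ge c^{-2}(\Psi_0-\Omega r)+\Omega R_cf .$$
The definition of $\Psi$ gives $(c^2-b^2)R_cf=f-R_c\Psi$. Eliminating $R_cf$, we obtain
$$c^2R_c\Psi(t_0)\ge\frac{(c^2-b^2)\Psi_0+\Omega b^2r}{c^2-b^2+\Omega}.$$
We sum these inequalities according to \eqref{G2} and find
$$\beta^2(G_2*\Psi)(t_0)\ge J(\Omega)\Psi_0+(1-J(\Omega))\,b^2r .$$

\emph{Step 3.} Let $\theta=B(t_0)/a^2\in(0,1]$. Then $\Omega=\theta\,\omega(r)\,\Omega_0$. Equality in \eqref{bar} and \eqref{psi} give
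$$\Psi_0=b^2r\theta\,\Xi(r),\qquad\psi(t_0)=a^2r^{1-m}\theta\,(\beta\,\Xi(r)-q).$$
The conclusion now follows from Step 2 and Lemma \ref{alg}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{barrier}]
For $\mu\ge1$ consider the function $v/\mu$. Since $\Psi>0$ and $Z(0)>0$, it satisfies \eqref{bar} strictly for large $\mu$. Suppose that \eqref{bar} fails for $v$. Then, for some $\mu>1$, the function $v/\mu$ satisfies \eqref{bar} with equality at some point $t_0$. Lemma \ref{contact} gives $\mu^{-\beta}(G_2*\Psi)(t_0)\ge\mu^{-1}\psi(t_0)$. This contradicts $G_2*\Psi=\psi>0$.
\end{proof}

\subsection{A monotone quantity}

\begin{prop}\label{mono}
For every profile, the function $\mathcal E=k^2+2sB_1W(f)$ is nondecreasing and nonconstant on $[0,\ell]$.
\end{prop}

\begin{proof}
We have $\mathcal E'=2k\,(k'+\sigma B_1\Lambda(f)/f)$, and $k<0$ on $(0,\ell)$. So we have to prove that
\begin{equation}\label{goal}
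k'\le-\sigma B_1\Lambda(f)/f,
\end{equation}
with strict inequality somewhere. By \eqref{bar} and \eqref{Eprime}, $B/\zeta(f)$ is nonincreasing on $[0,\ell]$, and it equals $B_1$ where $f=1$. Where $f\ge1$ we therefore have
$$k'\le-\beta Bg=-\sigma\frac B\zeta\,\frac\Lambda f\le-\sigma B_1\frac\Lambda f .$$

From now on $r=f(t)<1$. Put $u=\log(1/r)$ and
$$\lambda=\frac{1-r^m}{m(1-r)},\qquad\Phi=\frac\zeta y=\frac{X^{(1+s)/(1-s)}}r=yX^{2s/(1-s)} .$$
The right hand side of \eqref{goal} equals $\beta\eta\lambda B_1$. Inequality \eqref{bar} gives
\begin{equation}\label{b1}
k'\le\beta\eta B/y\le\beta\eta\,\Phi B_1 .
\end{equation}
Moreover $\psi>0$ and $(v^2B)'=2v'\psi$. Hence
\begin{equation}\label{b2}
k'<B\le B_1\,\zeta(r_*)\,(r_*/r)^{2/\beta}\qquad\text{whenever }r\le r_*\le1 .
\end{equation}

As functions of $u$, both $\log\Phi$ and $\log\lambda$ vanish at $0$. The first is convex, since its derivative is $1-(1+s)/y$. The second is concave, since its second derivative is $\frac14\big(\sinh^{-2}\frac u2-m^2\sinh^{-2}\frac{mu}2\big)$. Consequently, if $\Phi\le\lambda$ at some $r_*<1$, then \eqref{b1} proves \eqref{goal} for $r_*\le r<1$. For small $u>0$ we have $\Phi<1<\lambda$, so \eqref{goal} is strict there.

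\smallskip
\emph{Case 1: $\beta\ge2$.} Here $m\ge\frac12$. Choose $r_*$ so that $\eta=1/q$. At this point $y=\beta\eta=1/m$ and $1/r_*=1+\frac1{\sigma m}\le5$. Let $u=\log(1/r_*)$, $\bar u=\log(1/X)=u+\log m>0$, and $\varphi(z)=z/(e^z-1)$. Since $\frac s{1-s}=\frac{(1-m)X}{1-X}$, we have
$$\log(m\Phi)=-2(1-m)\varphi(\bar u).$$
By convexity of the integrand,
$$\log(m\lambda)=-\int_m^1\frac{u\,d\rho}{e^{\rho u}-1}\ge-\frac{1-m}2\Big(\frac{\varphi(mu)}m+\varphi(u)\Big).$$
The function $\varphi$ decreases and $e^z\varphi(z)$ increases. Hence $\varphi(u)\le\varphi(\bar u)$, and
$$\frac{\varphi(mu)}m\le\frac{\max\{1,e^{\bar u-mu}\}}m\,\varphi(\bar u)=\max\Big\{\frac1m,\,r_*^{m-1}\Big\}\varphi(\bar u)\le\sqrt5\,\varphi(\bar u).$$
As $\sqrt5+1<4$, we get $\Phi\le\lambda$ at $r_*$. This also says that $\zeta(r_*)\le\sigma|\Lambda(r_*)|/r_*$. For $r<r_*$, \eqref{b2} and $2/\beta\le1$ now give $k'\le\sigma B_1|\Lambda(r_*)|/r\le\sigma B_1|\Lambda(r)|/r$, which is \eqref{goal}.

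\smallskip
\emph{Case 2: $\beta<2$.} Here $m<\frac12$, and we take $r_*=\frac18$. Since $\lambda$ is the mean of $\rho^{m-1}$ over $[r,1]$,
$$\lambda\ge\frac2{1+\sqrt r}>1.47\qquad\text{for }r\le\tfrac18 .$$
At $r=\frac18$ put $z=1-X=\frac78(1-s)$. Then
$$-\frac{1+s}{1-s}\log X=\frac74+\sum_{j\ge1}\Big(\frac7{4(j+1)}-\frac1j\Big)z^j\ge\frac74-\frac z8+\frac{z^2}{12}\ge\frac{109}{64}.$$
So $\Phi(\frac18)\le8e^{-109/64}<1.46$, and \eqref{goal} holds for $r\ge\frac18$.

Suppose that \eqref{goal} fails at a point where $r<\frac18$. We use the bound $B/B_1\le27^{1/n}$ of Lemma \ref{bub}.

If $n\ge5$, then \eqref{b1} gives $y\lambda<B/B_1\le\zeta\le y^2$. Hence $y>\lambda$ and $B/B_1>\lambda^2>2>27^{1/5}$, a contradiction.

If $n\le4$, we use $k'<B$, which gives
\begin{equation}\label{fail}
1.47\,\sigma\,(1/r-1)<\sigma|\Lambda(r)|/r<B/B_1\le27^{1/n}.
\end{equation}
For $2\le n\le4$ the left hand side exceeds $6>\sqrt{27}$ by Lemma \ref{sigma}, again a contradiction.

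There remains $n=1$, where $\sigma>0.9$. By \eqref{fail}, $8<1/r<64$. Write $u=\log8+z$ with $0<z<\log8$. By concavity of $\log u$, we have $u\ge e^{z/3}\log8$. Also $|\Lambda(r)|=(1-e^{-mu})/m\ge ue^{-mu/2}$. Hence $N=\log(|\Lambda(r)|/r)$ satisfies
$$N\ge\log(8\log8)-\tfrac m2\log8+(\tfrac43-\tfrac m2)z>2.81-1.04\,m+(\tfrac43-\tfrac m2)z .$$
On the other hand, $\zeta(\frac18)/\sigma\le1.46\,(1+7s)/\sigma\le1.46\,(\frac{73}9-7m)$. So \eqref{fail} and \eqref{b2} give
$$N<\log30<3.402,\qquad N<2.472-0.86\,m+2(1-m)z .$$
Comparing the lower bound with the two upper bounds, we obtain
$$(\tfrac43-\tfrac m2)z<0.592+1.04\,m,\qquad(\tfrac23-\tfrac{3m}2)z>0.338-0.18\,m .$$
The second inequality forces $z>\frac12$. Subtracting it twice from the first gives $\frac52mz<1.4\,m-0.084$. Thus $m>0.56$, which contradicts $m<\frac12$.
\end{proof}

\section{Proof of Theorem \ref{th1}}

\subsection{Variational formulation}
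Given a profile $v$, let
$$Th=G_0*(fh)/v .$$
We let $T$ act on even $L$-periodic functions, identified with elements of $L^2((0,\ell),d\mu)$, where $d\mu=v^{\beta+1}dt$. It is compact, self-adjoint and positive definite, and $T1=1$. Let $\lambda_2>0$ be its largest eigenvalue on the orthogonal complement of the constants. Note that $\mathcal A(vh)=0$ if and only if $Th=h/\beta$.

\begin{defi}
A \emph{ground state} is a profile with $\lambda_2\le1/\beta$.
\end{defi}

The next lemma uses standard arguments. For $n\ge2+2\gamma$, existence and regularity are in \cite{DPGW}.

\begin{lem}\label{exist}
For every $L>0$ the infimum $c(L)$ is attained, and
\begin{equation}\label{cbound}
c(L)\le c_{n,\gamma}A^{2\gamma/n},\qquad A=\int_\R v_\infty^{\beta+1}\,dt .
\end{equation}
Every minimizer is either constant or a multiple of a translate of a ground state. Constants are not minimizers if $L>L_0$.
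\end{lem}

\begin{proof}
\emph{Upper bound.} We test with a sum of bubbles, as in \cite{BC}. Let $u_j=v_\infty(\cdot+jL)$, $u=\sum_{j\in\Z}u_j$ and $N=\int_0^Lu^{\beta+1}\ge A$. By H\"older's inequality, $\sum u_j^\beta\le u^{1/\beta}(\sum u_j^{\beta+1})^m$. Hence
$$Q_L(u)=c_{n,\gamma}\int_0^Lu\sum_ju_j^\beta\,dt\le c_{n,\gamma}N^{1/\beta}A^m .$$
Since $1/\beta<2/(\beta+1)$ and $N\ge A$, \eqref{cbound} follows.

\emph{Existence.} The form $Q_L$ is equivalent to the squared norm of $H^\gamma(\R/L\Z)$. For $n\ge2$ this space embeds compactly in $L^{\beta+1}$, so a minimizer exists.

For $n=1$ the exponent is critical. The sharp Sobolev constant of $\R$ is attained by the bubble \cite{Lieb}, so it equals $S=c_{1,\gamma}(2A)^{2\gamma}>c(L)$. Let $v_j\rightharpoonup v$ be a minimizing sequence with $\|v_j\|_{\beta+1}=1$, and put $\vartheta=1-\|v\|_{\beta+1}^{\beta+1}$. We have $v_j\to v$ in $L^2$, and $|t|^{1+2\gamma}K_L(t)\to1$ as $t\to0$. A partition of unity therefore gives $Q_L(v_j-v)\ge S\|v_j-v\|_{\beta+1}^2-o(1)$. By the Brezis--Lieb lemma \cite{BL},
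$$c(L)\ge c(L)(1-\vartheta)^{2/(\beta+1)}+S\,\vartheta^{2/(\beta+1)} .$$
Thus $\vartheta=0$, and $v$ is a minimizer.

\emph{Regularity.} As $K_L>0$, a minimizer does not change sign. After multiplication by a constant it is a positive solution of \eqref{conv}. For $n\ge2$ the subcritical bootstrap shows that it is bounded. For $n=1$, split $v^{\beta-1}\in L^{1/(2\gamma)}$ into a bounded part and a part of small norm. The Hardy--Littlewood--Sobolev inequality then gives $v\in L^p$ for all finite $p$, so $v$ is again bounded. Since convolution with $G_0$ gains $2\gamma$ derivatives, $v$ is smooth.

\emph{Symmetry.} We use polarization, as in \cite{BT}. One has
$$K(t)=|\s^{n-1}|\,e^{-b|t|}\,{}_2F_1\big(b,1+\gamma;\tfrac n2;e^{-2|t|}\big);$$
see \cite[Section 2]{DPGW} for $n\ge2$, while for $n=1$ this is the binomial series. So $K_L$ is strictly convex on $(0,L)$. Being symmetric about $\ell$, it is strictly decreasing on $(0,\ell]$.

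Let $o$ be the odd part of $v$. Replace it by the odd periodic function that equals $|o|$ on $(0,\ell)$. This preserves $\|v\|_{\beta+1}$ and lowers $Q_L(v)$ by
$$2\kappa_{n,\gamma}\int_0^\ell\!\!\int_0^\ell\big(|o(t)o(\tau)|-o(t)o(\tau)\big)\big(K_L(t-\tau)-K_L(t+\tau)\big)\,dt\,d\tau .$$
Hence $o$ does not change sign on $(0,\ell)$. The same holds for every translate of $v$, so $v(t)-v(2t_0-t)$ does not change sign on $(t_0,t_0+\ell)$.

Translate $v$ so that $\int_0^Lv\sin\frac{\pi t}\ell\,dt=0\le\int_0^Lv\cos\frac{\pi t}\ell\,dt$. Then
$$\int_{t_0}^{t_0+\ell}\big(v(t)-v(2t_0-t)\big)\sin\tfrac{\pi(t-t_0)}\ell\,dt=-\sin\tfrac{\pi t_0}\ell\int_0^Lv\cos\tfrac{\pi t}\ell\,dt .$$
Taking $t_0=0$ shows that $v$ is even. Taking $t_0\in(0,\ell)$ shows that $v'(t_0)\le0$.

\emph{Second variation.} Minimality gives $\int_0^L\phi\,\mathcal A\phi\,dt\ge0$ whenever $\int_0^Lf\phi\,dt=0$. If $v$ is nonconstant, take $\phi=vh$ with $h$ an eigenfunction for $\lambda_2$; this gives $\lambda_2\le1/\beta$. If $v\equiv1$, take $\phi=\cos(2\pi t/L)$; this gives $L\le L_0$.
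\end{proof}

\subsection{Nondegeneracy}

\begin{prop}\label{nondeg}
A ground state satisfies $\lambda_2<1/\beta$, and the kernel of $\mathcal A$ on $L$-periodic functions is spanned by $v'$.
\end{prop}

\begin{proof}
Let $c\ge a$. The function $\cosh(ct)/v$ increases on $[0,\ell]$. With $C(t)=\cosh(c(\ell-t))$, the Wronskian $C'v-Cv'$ vanishes at $\ell$ and has derivative $C(c^2v-v'')\ge C\psi>0$. Hence $C/v$ decreases. By \eqref{ND} and Lemma \ref{markov}, $T$ preserves the closed cone $\mathcal C\subset L^2(d\mu)$ of nondecreasing functions of mean zero.

The span of $\mathcal C$ is dense in the orthogonal complement of the constants. So some $u\in\mathcal C$ has a nonzero projection $h$ onto the eigenspace of $\lambda_2$. Since $h=\lim_j\lambda_2^{-j}T^ju$, we have $h\in\mathcal C$.

Suppose that $\lambda_2=1/\beta$. Then $\mathcal A(vh)=0$, and \eqref{range} gives $\int h\,\mathcal E\,d\mu=0$. But $h$ and $\mathcal E$ are both nondecreasing and nonconstant, the latter by Proposition \ref{mono}. Therefore
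$$2\mu((0,\ell))\int h\,\mathcal E\,d\mu=\iint(h(t)-h(\tau))(\mathcal E(t)-\mathcal E(\tau))\,d\mu(t)\,d\mu(\tau)>0 .$$
This contradiction shows that $\lambda_2<1/\beta$. Hence $\mathcal A$ has no even kernel.

Let $\phi$ be odd with $\mathcal A\phi=0$. By Lemma \ref{shape}, $\alpha=\sup_{(0,\ell)}\phi/|v'|$ is finite. The function $u=-\alpha v'-\phi$ is nonnegative on $[0,\ell]$ and solves $u=G_0*(Vu)$. If it did not vanish identically, \eqref{hopf} would contradict the choice of $\alpha$. So $\phi=-\alpha v'$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}
Rescale all periods to $1$, and regard \eqref{conv} as an equation for $(L,v)$, where $v$ is positive and even in $H^3(\R/\Z)$. This equation is real analytic, because the multipliers $1/\Theta(2\pi j/L)$ are holomorphic in $L$ and bounded by $1$ for $|\arg L|<\pi/4$. Its derivative in $v$ is the identity minus a compact operator. Let $\mathcal N(L)$ be the number of ground states of period $L$.

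By Proposition \ref{nondeg}, the implicit function theorem applies at each ground state and gives a locally unique analytic branch parametrized by $L$. This branch consists of ground states, since the sign conditions of Lemma \ref{shape} and the inequality $\lambda_2<1/\beta$ persist under small perturbations in $\mathcal C^2$.

By Lemmas \ref{shape}, \ref{max} and \ref{bub}, a profile satisfies $e^{-aL/2}\le v\le M_*$ and $|v'|\le aM_*$. Equation \eqref{conv} then bounds all derivatives, locally uniformly in $L$. So a sequence of ground states with periods $L_j\to L\in(0,\infty)$ has a convergent subsequence. The limit is either a ground state or the constant $1$. In the second case \eqref{freq} forces $L=L_0$. It follows that $\mathcal N$ is finite and constant on each of the intervals $(0,L_0)$ and $(L_0,\infty)$.

By \eqref{freq}, the period of a profile satisfies $\Theta(2\pi/L)\le\beta M_*^{\beta-1}$. Thus $\mathcal N(L)=0$ for small $L$, and hence for all $L<L_0$. Also $\mathcal N(L_0)=0$, since a ground state of period $L_0$ could be continued to smaller periods. With Lemma \ref{exist}, this proves (i).

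For $L>L_0$, Lemma \ref{exist} gives $\mathcal N(L)\ge1$. As $L\downarrow L_0$ all ground states converge to $1$, because $\mathcal N(L_0)=0$. At $(L_0,1)$ the even kernel is spanned by $\cos2\pi t$, and $\Theta'(\xi_0)>0$. We apply the theorem of Crandall and Rabinowitz \cite{CR} in its analytic form \cite[Chapter 8]{BuT}. It shows that the nonconstant solutions near $(L_0,1)$ form a single analytic curve $(L(\epsilon),v^\epsilon)$, $\epsilon\neq0$, where $\epsilon$ is the first cosine coefficient of $v^\epsilon$. Profiles have $\epsilon>0$. The analytic function $L(\epsilon)$ is not constant, since the curve contains ground states with periods decreasing to $L_0$. It is therefore injective on some interval $(0,\epsilon_0)$. Thus $\mathcal N(L)=1$ for $L$ slightly larger than $L_0$, and consequently for all $L>L_0$.

Let $v_L$ be the unique ground state. Then (ii) follows from Lemma \ref{exist}, and (iii) from Proposition \ref{nondeg}. The analyticity and the limit at $L_0$ have just been established. Finally, $c(L)=c_{n,\gamma}(\int_0^Lv_L^{\beta+1})^{2\gamma/n}$, so \eqref{cbound} gives $L\,(\min v_L)^{\beta+1}\le A$. This proves (iv). \qed

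\subsection{Proof of Theorem \ref{th2}}
By Theorem \ref{th1}(iv) and Lemma \ref{shape}, the map $L\mapsto\min v_L$ is continuous from $(L_0,\infty)$ onto $(0,1)$. By Theorem A, every nonconstant positive periodic solution is therefore a translate of some $v_L$. Since $v_L$ has least period $L$, Theorem A also shows that this map is injective. In view of its limits, it is a decreasing homeomorphism. Finally, $v_{L'}$ is $L$-periodic exactly when $L/L'$ is an integer, which gives the count. \qed

\end{document}
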